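# Exact post-quench entanglement entropy from density correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The occupations of bosonic density waves after a quench can be read from the static structure factor, and their Bose entropy has been proposed as the stationary entanglement entropy of integrable fermions. We show that this rule fails in general and replace it by a different functional of the same data. For a family of integrable lattice quenches of arbitrary strength, we prove that the new formula gives the von Neumann entropy density to all orders in the inverse interaction range. We also prove that the Bose entropy is a lower bound on it, attained only for thermal occupations. In the lattice model the true entropy is twice the bosonic one for weak quenches, and the ratio diverges for strong ones.

---

Long after a quench, the entanglement entropy of a block grows in proportion to its length, and in integrable systems the coefficient is identified with the Yang–Yang entropy [1,2]. Direct measurements have required interfering copies of the system [3]. Del Maestro, Barghathi and Rosenow [4] proposed a simpler route: extract boson occupations from the early oscillations of the structure factor and sum their Bose entropies. They supported this by exact diagonalization of up to 26 sites. Later numerical work confirms that Luttinger theory describes post-quench density fluctuations well [5].

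Here we show that these occupations can determine the entanglement entropy exactly, but through another formula. With band curvature, the stable excitations are fermionic quasiparticles rather than density waves [6,7], and they carry more entropy.

Several ingredients are known. Sotiriadis [8] described relaxation to a fermionic Gaussian state. Bouchoule, Dubail, Dubois and Gangardt [9] used bosonization to obtain its distribution from a Gaussian phonon state, and a related formula appears for quantum Hall edges [10]. Quasiparticle entropies were studied in Ref. [11]. Our contributions are a sharp inequality between the two entropies, and a lattice derivation of the entanglement entropy that assumes neither bosonization nor a generalized Gibbs ensemble.

*From density waves to fermions:* The protocol of Ref. [4] obtains the occupation $n_q$ as the constant part of

$$\frac{s(q;t)}{s_{\rm eq}(q)}=1+2n_q+\sinh(2\beta_q)\cos(2\omega_qt+\delta_q), \tag{1}$$

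where $s_{\rm eq}$ is the ground-state structure factor and $\sinh^2\beta_q=n_q$. The phase $\delta_q$ vanishes for their quench. The proposed entropy per unit length is

$$\mathfrak s_b[n]=\frac1\pi\int_0^\infty g(n_q)\,dq,\qquad g(n)=(1+n)\ln(1+n)-n\ln n. \tag{2}$$

From the same data, define a random variable $X$ by its characteristic function

$$\varphi(\xi)=\mathbb E\,e^{i\xi X}=\exp\Big[-2\int_0^\infty\frac{dq}{q}\,n_q\,(1-\cos q\xi)\Big]. \tag{3}$$

Thus $X$ is a sum of Poisson-distributed kicks of size $q$ with intensity $n_{|q|}/|q|$, as in the $P(E)$ theory of tunneling [12]. It can be pictured as a random displacement of a Fermi point. The function $f(\kappa)={\rm Prob}(X>\kappa)$ is the quasiparticle distribution of Ref. [9]. The two Fermi points together carry the entropy

$$\mathfrak s_f[n]=\frac1\pi\int_{-\infty}^{\infty}h\big(f(\kappa)\big)\,d\kappa,\qquad h(f)=-f\ln f-(1-f)\ln(1-f). \tag{4}$$

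**Theorem 1.** *For any $n_q\ge0$ with $0<\int_0^\infty q\,n_q\,dq<\infty$,*

$$\mathfrak s_b[n]\ \le\ \mathfrak s_f[n]\ \le\ \Big(\frac23\int_0^\infty q\,n_q\,dq\Big)^{1/2}. \tag{5}$$

*Either inequality is an equality if and only if $n_q=1/(e^{\beta q}-1)$ almost everywhere, for some $\beta>0$.*

The upper bound is the thermal entropy at the same energy and is a known property of the logistic distribution [13]. The lower bound and its equality case are the new part. They show that the equality of bosonic and fermionic entropies in equilibrium, which motivated Ref. [4], holds for no other occupations. All proofs are in the Supplemental Material.

*A solvable lattice quench:* Take an infinite chain with $H_0=-J\sum_x(c^\dagger_{x+1}c_x+{\rm h.c.})$ and density operators $\rho_x=c_x^\dagger c_x$. The initial state is the Fermi sea $|{\rm FS}\rangle$, with any $0<k_F<\pi$ and velocity $v=2J\sin k_F$. Let $u\neq0$ be a real, even, smooth function of compact support, and let $R\ge 1$ be the interaction range. At $t=0$ we switch to

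$$H=-J\sum_x c^\dagger_{x+1}\exp\Big\{i\sum_z\Big[u\Big(\frac{x+1-z}{R}\Big)-u\Big(\frac{x-z}{R}\Big)\Big]\rho_z\Big\}c_x+{\rm h.c.} \tag{6}$$

This is a finite-range interacting chain of the Schulz–Shastry type [14]. It is integrable because

$$H=UH_0U^\dagger,\qquad U=\exp\Big[i\sum_{x<y}u\Big(\frac{x-y}{R}\Big)\rho_x\rho_y\Big]. \tag{7}$$

The amplitude of $u$ is unrestricted. Our results also hold for a short density–density interaction pulse $U^\dagger$ followed by free evolution.

*Reading off the bosonic occupations:* We first check that the protocol of Ref. [4] applies to this model. A measurement of the structure factor with finite resolution gives the variance of $\mathcal N[\chi]=\sum_x\chi(x/R)\rho_x$, where $\chi$ is a real Schwartz function. We measure momenta $q$ in units of $1/R$, write $\hat u(q)=\int u(\xi)e^{-iq\xi}d\xi$, and set

$$\gamma_q=\frac{q\,\hat u(q)}{2\pi},\qquad n_q=\gamma_q^2 . \tag{8}$$

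**Theorem 2.** *At time $t=R\tau$, with $\tau$ fixed,*

$$\lim_{R\to\infty}{\rm Var}\,\mathcal N[\chi]=\int\frac{|q|\,dq}{4\pi^2}\,|\hat\chi(q)|^2\Big[1+2n_q-2\gamma_q\sin(2vq\tau)-2\gamma_q^2\cos(2vq\tau)\Big]. \tag{9}$$

*In the ground state of $H$ the bracket is replaced by $1$.*

The oscillation has amplitude $2\sqrt{n_q(1+n_q)}=|\sinh2\beta_q|$, so the bracket has exactly the form (1). The protocol therefore returns the occupations (8) and predicts the entropy per site $\mathfrak s_b[n]/R$. There is no cutoff ambiguity, since $n_q$ decays rapidly.

*The stationary entanglement entropy:* Let $S(t;\ell)$ be the von Neumann entropy of $\ell$ consecutive sites.

**Theorem 3.** *The limit $\mathfrak s=\lim_{\ell\to\infty}\lim_{t\to\infty}S(t;\ell)/\ell$ exists for every $R$. For every $N$,*

$$\mathfrak s=\frac{\mathfrak s_f[n]}{R}+O(R^{-N})\qquad(R\to\infty). \tag{10}$$

The corrected protocol is thus to measure $n_q$ as before, form $\varphi$, obtain $f$ by a Fourier transform, and evaluate Eq. (4). The proof also supplies an experimental cross-check. At late times, for $r\ne0$,

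$$\langle\rho_r\rho_0\rangle_{\rm conn}=-\Big(\frac{\sin k_Fr}{\pi r}\Big)^2\varphi(r/R)^2+O(R^{-N}). \tag{11}$$

The occupations (8) vanish at $q=0$ and so are never thermal. By Theorem 1, the bosonic prediction is strictly too small for every $u$ once $R$ is large. Under the rescaling $u\to\lambda u$,

$$\lim_{\lambda\to0}\frac{\mathfrak s_f}{\mathfrak s_b}=2,\qquad\lim_{\lambda\to\infty}\frac{\mathfrak s_f}{\mathfrak s_b}=\infty. \tag{12}$$

The factor of two has a simple origin. Each rare boson is a particle–hole pair whose members eventually separate, and each member then carries the same leading logarithmic entropy as the boson did.

The model (6) has Luttinger parameter $K=1$, but Theorem 1 has no such restriction. Wherever the low-energy theory of Ref. [9] and the Yang–Yang identification [2] hold, Eqs. (4) and (5) apply for any $K$.

*The nearest-neighbor chain:* Reference [4] studied $H_0+V\sum_x\rho_x\rho_{x+1}$ at half filling. We have no theorem for this chain, but perturbation theory for $0<V\ll J$ indicates the same failure. In this section only, we assume that $\mathfrak s$ is the Yang–Yang entropy and that the conserved charges can be expanded term by term in $V$.

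On $L$ sites the ground state is $|{\rm FS}\rangle-\sum_mA_m|m\rangle$ to first order, where $|m\rangle$ has two particles and two holes. Such quadruplets were discussed in Ref. [15]. For holes at $k=\frac{\pi-q}{2}+x$ and $k'=-\frac{\pi-q}{2}+y$, and particles at $k+q$ and $k'-q$,

$$A=\frac{V}{2JL}\,\frac{\cos q+\cos(x-y)}{\sin(q/2)\,(\cos x+\cos y)},\qquad |x|,|y|<\frac q2 . \tag{13}$$

To order $V^2$, a conserved charge exceeds its ground-state value by $\sum_mA_m^2(Q_m-Q_{\rm FS})$, where the $Q$ are free-fermion eigenvalues. The local charges fix the spinon distribution [16], so the steady state holds $\nu=(4/L)\sum_mA_m^2$ spinons per site. This dilute gas has $\mathfrak s\simeq\nu\ln(J^2/V^2)$, and its spin labels add only $O(V^2)$.

Now fix $n_q$ from the $t=0$ value of Eq. (1). Each of $k,k'$ takes $M=Lq/2\pi$ values, and first-order perturbation theory gives $\beta_q=M^{-1}\sum_{k,k'}A$. Since $A$ is not constant, the Cauchy–Schwarz inequality gives $n_q\simeq\beta_q^2<\sum_{k,k'}A^2$.

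Each state $m$ appears at two momentum transfers, $q$ and $\pi-|x-y|$, and at most one of them lies below $k_F$. The boson density $\nu_b=(2/L)\sum_{q>0}n_q$ is therefore less than $\nu$, and less than $\nu/2$ if the sum is cut at $k_F$. Since $\mathfrak s_b\simeq\nu_b\ln(J^2/V^2)$, the bosonic formula again falls short by a finite factor.

This does not contradict the data of Ref. [4]. A ring of 26 sites has six modes below $k_F$, each with $n_q\lesssim(V/2\pi J)^2$, so it typically contains no excitation at weak coupling. Those data also concern half of a finite ring, whereas we take the system size to infinity first.

*Conclusions:* In the lattice model (6), early-time density correlations determine the stationary entanglement entropy through Eqs. (3) and (4), at any quench strength and to all orders in $1/R$. The Bose entropy of the same data is a lower bound, exact only in equilibrium. Integrability alone therefore does not make the two entropies equal, and a discrepancy between them need not signal its breaking. The nearest-neighbor chain at finite coupling remains open, as do models in which boson dispersion dominates band curvature.

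---

# Supplemental Material

Below, $P$ is the one-body projection on the Fermi sea, with kernel $P(r)=\sin(k_Fr)/\pi r$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm for operators. The symbol $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$.

## I. The entropy inequality

The variable $X$ is symmetric and unbounded, with $\mathbb EX^2=2\int_0^\infty qn_q\,dq$. Its jump intensity has a density, so its only possible atom is at $0$.

Let $F=1-f$. Choose $W$ uniform on $(0,1)$ with $F(X^-)\le W\le F(X)$, and put $\Lambda=\ln[W/(1-W)]$. Then $\mathbb E\Lambda=0$, $\mathbb E\Lambda^2=\pi^2/3$, and $\mathbb E[\Lambda\,1_{X>\kappa}]=h(F(\kappa))$. Integrating over $\kappa$ gives

$$\pi\mathfrak s_f=\mathbb E[X\Lambda]. \tag{S1}$$

The Cauchy–Schwarz inequality now gives the upper bound in Eq. (5), with equality exactly when $X=\Lambda/\beta$ for some $\beta>0$.

For $n_q=1/(e^{\beta q}-1)$, Eq. (3) gives $\varphi=(\pi\xi/\beta)/\sinh(\pi\xi/\beta)$, the characteristic function of $\Lambda/\beta$. Since $\varphi$ determines $n$, this is the only equality case. All three terms in Eq. (5) then equal $\pi/3\beta$.

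For the lower bound, define $\psi(\kappa)=\ln[F(\kappa)/f(\kappa)]$ for $\kappa\neq0$, and $\psi(0)=0$. This function is odd and nondecreasing, and $\psi(X)=\Lambda$ when $X\ne0$. Put $a(q)=\mathbb E\,\psi(X+q)$, which is nonnegative for $q>0$.

Let $X_\delta$ be the sum of the kicks with $|q|>\delta$. The Mecke formula [17] says that the expected sum over the points of a Poisson process equals the integral over one added point against the intensity. It gives

$$\mathbb E[X_\delta\,\psi(X)]=\int_{|q|>\delta}q\,\mathbb E\psi(X+q)\,\frac{n_{|q|}}{|q|}\,dq=2\int_\delta^\infty n_q\,a(q)\,dq .$$

As $\delta\to0$, $X_\delta\to X$ in $L^2$. Hence, by Eq. (S1),

$$\int_0^\infty n_q\,a(q)\,dq=\frac{\pi}{2}\,\mathfrak s_f . \tag{S2}$$

Next let $m(a)=-\ln(1-e^{-a})$, which is strictly convex. For $q>0$ the variable $\psi(X+q)-\Lambda$ is nonnegative with mean $a(q)$. Jensen's inequality and the substitution $y=X+q$ give

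$$\int_0^\infty m(a(q))\,dq\le\int_0^\infty\mathbb E\,m\big(\psi(X+q)-\Lambda\big)\,dq=\int dy\int_0^{F(y)}dw\,\ln\frac{F(y)\,(1-w)}{F(y)-w}.$$

The inner integral equals $-f(y)\ln f(y)$. By the symmetry of $X$,

$$\int_0^\infty m(a(q))\,dq\le\frac\pi2\,\mathfrak s_f . \tag{S3}$$

Finally, $g(n)\le na+m(a)$, with equality exactly when $n=1/(e^a-1)$. Integrating this with $a=a(q)$ and using Eqs. (S2) and (S3) gives $\mathfrak s_b\le\mathfrak s_f$.

Suppose equality holds. Then for almost every $q$ we have $\psi(X+q)-\Lambda=a(q)$ almost surely, and $n_q=1/(e^{a(q)}-1)>0$. The first condition excludes an atom, on which $\Lambda$ would vary, so $\psi$ is continuous. The second implies that $X$ has full support.

Thus $\psi(\kappa+q)-\psi(\kappa)=a(q)$ for all $\kappa$ and almost all $q>0$. This forces $\psi(\kappa)=\beta\kappa$ and $a(q)=\beta q$, which proves Theorem 1. ∎

## II. The structure factor

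For a one-body operator $A$, write $\tilde A=\sum A(x,y)c_x^\dagger c_y-{\rm tr}\,PA$ and $\|A\|_*=\|A\|+\|[P,A]\|_2$. Then

$$\|\tilde A|{\rm FS}\rangle\|=\|(1-P)AP\|_2,\qquad\|\tilde A\tilde B|{\rm FS}\rangle\|\le C\|A\|_*\|B\|_* . \tag{S4}$$

The bound holds because $\tilde B$ creates one particle–hole pair. The operator $\tilde A$ then moves it, with norm at most $2\|A\|$, or removes or adds a pair, with norm at most $2\|[P,A]\|_2$.

If $A$ is $\chi(x/R)$ times a lattice shift, then $\|A\|_*$ is bounded by a Schwartz seminorm of $\chi$, uniformly in $R$. This follows from $|P(j)|\le1/|j|$ and $\sum_x|\chi(\frac{x+j}R)-\chi(\frac xR)|^2\le C\min(j^2/R,R)$.

Since $U$ commutes with densities, we need the variance in $|{\rm FS}\rangle$ of $U\mathcal N_tU^\dagger$, where $\mathcal N_t=e^{iH_0t}\mathcal N[\chi]e^{-iH_0t}$. Expanding the free evolution in Bessel functions $\mathcal J_r$ gives

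$$\mathcal N_t=\sum_{r,x}\chi_r\Big(\frac{x+r/2}{R}\Big)c_x^\dagger c_{x+r},\qquad\hat\chi_r(q)=\hat\chi(q)\,\mathcal J_r\Big(4JR\tau\sin\frac q{2R}\Big). \tag{S5}$$

Every Schwartz seminorm of $\chi_r$ decays faster than any power of $r$, uniformly in $R$. Conjugation by $U$ gives

$$Uc_x^\dagger c_{x+r}U^\dagger=e^{i[u(0)-u(r/R)]}\,c_x^\dagger c_{x+r}\,e^{i\Phi_{x,r}},\qquad\Phi_{x,r}=\sum_z\Big[u\Big(\frac{x-z}R\Big)-u\Big(\frac{x+r-z}R\Big)\Big]\rho_z .$$

Here $\Phi_{x,r}$ has mean zero and $*$-norm $O(|r|/R)$. Acting on $|{\rm FS}\rangle$, we make three replacements, each with total error $O(1/R)$ in norm.

1. We drop the scalar phase. It is $1+O(r^2/R^2)$ because $u$ is even, and the sum over $x$ costs a factor $R$.
2. We replace $e^{i\Phi}$ by $1+i\Phi$. By Eq. (S4), $\|\Phi^2|{\rm FS}\rangle\|=O(r^2/R^2)$, and the same counting applies.
3. In the term containing $i\Phi$, we replace $c_x^\dagger c_{x+r}$ by its mean $P(r)$. The difference is a product of two centered bilinears. Its coefficient is a Schwartz function of $(x/R,z/R)$ with seminorms $O(1/R)$, rapidly decaying in $r$. Expanding it in products of Hermite functions and applying Eq. (S4) gives the bound.

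What remains is $\mathcal N_t+\mathcal N[d_R]$. As $R\to\infty$, $d_R$ converges in the Schwartz topology to $d=i\sum_r rP(r)\,\chi_r*u'$, with $\chi_r$ replaced by its limit. Using $\sum_r\mathcal J_r(z)\sin rk=\sin(z\sin k)$, we find

$$\hat d(q)=-2\gamma_q\sin(vq\tau)\,\hat\chi(q).$$

The variance now follows from the first identity in Eq. (S4). Particle–hole pairs of momentum $q/R$ occupy an interval of length $|q|/R$ next to the Fermi point ${\rm sgn}(q)k_F$, where the free evolution contributes $e^{iv|q|\tau}$. The limit is therefore

$$\int\frac{|q|\,dq}{4\pi^2}\,|\hat\chi(q)|^2\,\big|e^{iv|q|\tau}-2\gamma_q\sin(vq\tau)\big|^2,$$

which is Eq. (9). The ground state $U|{\rm FS}\rangle$ has the density correlations of $|{\rm FS}\rangle$, corresponding to $\tau=0$. This proves Theorem 2. ∎

## III. The conserved correlation function

Let $G(r)=\langle{\rm FS}|Uc_r^\dagger c_0U^\dagger|{\rm FS}\rangle$. We show that, uniformly in $r\ne0$,

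$$G(r)=P(r)\,\varphi(r/R)+O(R^{-\infty})/|r| . \tag{S6}$$

Put $\theta(x)=u(\frac{r-x}R)-u(\frac xR)$ for real $x$, and let $\theta_\pm$ be its positive- and negative-frequency parts. All estimates below are uniform in $r$, because $\theta$ is a difference of two translates of one function. The function $w=e^{i\theta}-1$ is supported on $O(R)$ sites.

We have $G(r)=\langle{\rm FS}|c_r^\dagger e^{i\sum_z\theta(z)\rho_z}c_0|{\rm FS}\rangle$, so Wick's theorem gives

$$G(r)=D\,T(0,r),\qquad D=\det(1+Pw),\qquad T=(1+Pw)^{-1}P .$$

On the range of $P$, the operator $1+Pw$ is the contraction $Pe^{i\theta}P$, whose singular values have product $|D|$. Hence $\|T\|\le1/|D|$.

The commutator of $P$ with the position operator $\hat x$ has rank two, and $[\hat x,T]=(1+Pw)^{-1}[\hat x,P](1+wP)^{-1}$. This gives the standard representation [18]

$$T(y,x)=\frac{E_+(y)E_-(x)-E_-(y)E_+(x)}{2\pi i\,(y-x)},\qquad E_\pm(x)+\sum_zP(x-z)w(z)E_\pm(z)=e^{\pm ik_Fx}. \tag{S7}$$

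It extends to real $x,y$ through the kernel $P(x-y)$, and to $x=y$ by continuity.

Consider the trial solution $E_\pm^0=e^{\pm ik_Fx-i\theta_\mp(x)}$. Then

$$wE_+^0=e^{ik_Fx}\big(e^{i\theta_+}-e^{-i\theta_-}\big).$$

The bracket is a smooth function of $x/R$ with support of bounded length in that variable. Its Fourier weight outside $|k|<\min(k_F,\pi-k_F)$ is therefore $O(R^{-\infty})$. Inside that window, $P$ retains exactly the negative-frequency part of the bracket, which is $1-e^{-i\theta_-}$.

Thus $E^0_+$ solves Eq. (S7) up to a residual that is $O(R^{-\infty})$ together with its derivative. The same argument applies to $E_-^0$. Now $(1+Pw)^{-1}=1-Tw$, and $w$ involves only $O(R)$ sites. So whenever $|D|$ exceeds a fixed positive constant,

$$E_\pm=E_\pm^0+O(R^{-\infty}),\qquad E'_\pm=(E_\pm^0)'+O(R^{-\infty}). \tag{S8}$$

To control $D$, replace $\theta$ by $\lambda\theta$ with $0\le\lambda\le1$. While $|D|$ stays bounded below, Eqs. (S7) and (S8) give

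$$e^{i\lambda\theta(z)}T(z,z)=\frac{k_F}\pi+\frac{\lambda}{2\pi}\big[\theta_+'(z)-\theta_-'(z)\big]+O(R^{-\infty}).$$

Insert this into $\partial_\lambda\ln D=i\sum_z\theta(z)e^{i\lambda\theta(z)}T(z,z)$. Using $\sum_z\theta(z)=0$ and Poisson summation,

$$\partial_\lambda\ln D=-\lambda\sigma^2+O(R^{-\infty}),\qquad\sigma^2=\int\frac{|q|\,dq}{2\pi^2}\,\hat u(q)^2\Big(1-\cos\frac{qr}R\Big).$$

The quantity $\sigma^2$ is bounded uniformly in $r$, and $D=1$ at $\lambda=0$. By continuity in $\lambda$, $|D|$ cannot fall to $\frac12e^{-\sigma^2/2}$ when $R$ is large. The estimates therefore hold up to $\lambda=1$, where

$$D=e^{-\sigma^2/2}+O(R^{-\infty})=\varphi(r/R)+O(R^{-\infty}).$$

Finally, $\theta(r-x)=-\theta(x)$ implies $\theta_\pm(r)=-\theta_\mp(0)$. The factors containing $\theta_\pm$ thus cancel in $T(0,r)$, leaving $P(r)+O(R^{-\infty})/|r|$. This proves Eq. (S6).

## IV. Relaxation and entropy

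The state at time $t$ is $Ue^{-iH_0t}U^\dagger|{\rm FS}\rangle$. We first remove the leftmost $U$, a product of commuting gates of range $O(R)$. Gates inside the block preserve its entropy. Gates crossing its boundary touch only $O(R)$ of its sites, so by the Araki–Lieb inequality they change $S$ by $O(R)$, independently of $\ell$. They do not affect $\mathfrak s$.

The remaining state becomes locally Gaussian by the mechanism of Ref. [19]. Because its correlations decay slowly, we give the estimate at fixed $R$.

Under $H_0$, $c_x(t)=\sum_yp_t(x-y)c_y$ with $|p_t(y)|=|\mathcal J_y(2Jt)|$. This kernel satisfies $\sum_y|p_t(y)|^2=1$ and $|p_t|\le Ct^{-1/3}$, and it is exponentially small for $|y|>4Jt$.

Each $Uc_yU^\dagger$ is a polynomial in fermion operators within distance $O(R)$ of $y$. By Wick's theorem, a connected $j$-point function of these operators and their adjoints in $|{\rm FS}\rangle$ is bounded by

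$$C\sum_{\rm trees}\ \prod_{(a,b)\in\,{\rm tree}}\frac1{1+|y_a-y_b|},$$

where the trees span the $j$ points.

Bound the product of the $j$ propagators by the mean of their $j$th powers, and sum successively over the leaves of each tree. Each such sum costs $O(\ln t)$. The evolved connected function is then at most

$$C(\ln t)^{j-1}\sum_y|p_t(y)|^j\le C'(\ln t)^{j-1}\,t^{-(j-2)/3},$$

which vanishes as $t\to\infty$ for $j\ge3$.

The two-point function $G$ is conserved by translation invariance. Every finite block therefore converges to the Gaussian state with correlation matrix $G$. Since $U$ has finite range, $\lim_tS(t;\ell)$ exists. Wick's theorem and Eq. (S6) give Eq. (11).

The entropy of a Gaussian block is ${\rm tr}\,h(G)$ [20]. Szegő's first limit theorem states that, for continuous $h$, this trace per site tends to the average of $h$ over the Toeplitz symbol. Thus

$$\mathfrak s=\int_{-\pi}^\pi\frac{dk}{2\pi}\,h\big(\bar f(k)\big),\qquad\bar f(k)=\sum_rG(r)e^{ikr}. \tag{S9}$$

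By Eq. (S6) and Parseval's identity, $\bar f$ agrees in $L^2$, up to $O(R^{-\infty})$, with the probability that $k+X/R$ lies in $[-k_F,k_F]$ modulo $2\pi$.

The variable $X$ has moments of all orders. Up to $O(R^{-\infty})$, this probability therefore equals $f\big(R(|k|-k_F)\big)$ on $[-\pi,\pi]$. Since $|h(a)-h(b)|\le2\sqrt{|a-b|}$, these errors change Eq. (S9) by $O(R^{-\infty})$. Rescaling the integral at the two Fermi points gives Eq. (10) and proves Theorem 3. ∎

## V. Weak and strong quenches

Under $u\to\lambda u$ the occupations become $\lambda^2n_q$. Put $I=\int_0^\infty n_q\,dq$.

For $\lambda\to0$, the expansion $g(n)=-n\ln n+O(n)$ gives

$$\pi\mathfrak s_b=I\lambda^2\ln\lambda^{-2}+O(\lambda^2).$$

The total kick intensity is finite and $O(\lambda^2)$, so $\int_0^\infty f\,d\kappa=\frac12\mathbb E|X|=I\lambda^2+O(\lambda^4)$. On $\kappa>0$ the function $y=f/\lambda^2$ is bounded and has a bounded first moment, so $\int_0^\infty y|\ln y|\,d\kappa$ is bounded. Hence

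$$\pi\mathfrak s_f=2\int_0^\infty h(f)\,d\kappa=2I\lambda^2\ln\lambda^{-2}+O(\lambda^2).$$

For $\lambda\to\infty$, Eq. (3) shows that $X/\lambda$ converges to a nondegenerate Gaussian. Fatou's lemma then gives $\mathfrak s_f\ge c\lambda$ with $c>0$. On the other hand, $g(n)\le Cn^{1/4}$ gives $\mathfrak s_b=O(\lambda^{1/2})$. These estimates prove Eq. (12). ∎
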